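\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vm}{\vec m}
\newcommand{\vn}{\vec n}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Completeness of Second Order Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

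\begin{abstract}
Second order freeness describes the Gaussian limit of traces of
polynomials in independently rotated families of matrices. We show that
this Gaussian field accounts for the fluctuations of all unitarily
invariant observables if and only if Voiculescu's obstruction $k_2$
vanishes for each family. This is the case for self-adjoint or normal
matrices with arbitrary limiting spectra. It follows that a law of large
numbers for the gradient of an observable implies a central limit
theorem. As an application we obtain Gaussian fluctuations for the value
of a generic optimization problem in matrix variables.
\end{abstract}

\maketitle

\section{Introduction}

Second order freeness was introduced by Mingo and Speicher \cite{ms},
and developed with \'Sniady and Collins \cite{mss}, \cite{cmss}, as a
theory of the global fluctuations of random matrices, such as those
found by Diaconis and Shahshahani \cite{ds} and Johansson \cite{j}. It
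gives a rule for the covariance of the Gaussian field to which centred
traces converge. Mingo, Speicher, and Tan \cite{mst} showed how second
order cumulants behave under products. For the extension of this calculus
to higher orders see \cite{bcgls} and \cite{hp}.

These results are about traces, and so are their extensions to smooth
test functions \cite{dm}, \cite{cn}. However many natural invariants of
several matrices $X$ are not traces. Examples are the distance to the
nearest commuting tuple, the value of a semidefinite program, and
\begin{equation}\label{max}
F(X)=\max_Y \Tr P(X,Y),
\end{equation}
where $P$ is a polynomial and $Y$ runs over tuples of contractions. Like
a trace, (\ref{max}) has size $N$ and bounded variance. It need not be
differentiable, so the second order Poincar\'e inequality of Chatterjee
\cite{ch} does not apply. In this paper we determine when the Gaussian
field of traces describes the fluctuations of all such quantities.

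Let us fix the model. Let $d\geq2$, and for $1\leq i\leq d$ let
$D_i=(D_{i,1},\dots,D_{i,r})$ be a family of non-random self-adjoint
$N\times N$ contractions. We suppose that, with respect to
$\tr=N^{-1}\Tr$, the family $D_i$ converges in distribution to a tuple
$x_i$ generating a von Neumann algebra $M_i\neq\bC$ with faithful trace
$\tau$. Here $N$ may run through any infinite set of integers, and we
omit it from the notation. Let $U_1,\dots,U_d$ be independent Haar
unitary matrices and put $X_{i,j}=U_iD_{i,j}U_i^*$. We write $|\cdot|_2$
for the $L^2$-norm given by $\tr$ or $\tau$, and $\|\cdot\|_2$ for that
of a random variable.

We next recall the Gaussian field. Choose self-adjoint polynomials
$e_{i,0}=1,e_{i,1},\dots$ whose values at $x_i$ form an orthonormal basis
of $L^2(M_i)$. Applying the Gram--Schmidt process to $(e_{i,k}(D_i))_k$
we obtain matrices $b_{i,0}=1,b_{i,1},\dots$; each is defined for large
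$N$, and $\|b_{i,k}-e_{i,k}(D_i)\|\to0$. Let $a_{i,k}=U_ib_{i,k}U_i^*$.
A \textit{necklace} $c$ of length $|c|=n\geq2$ is a sequence
$(i_1,k_1),\dots,(i_n,k_n)$, taken up to rotation, with all $k_l\geq1$
and $i_1\neq i_2\neq\cdots\neq i_n\neq i_1$. If $s_c$ is the number of
rotations fixing the sequence, we put
\[
T_c=s_c^{-1/2}\Tr(a_{i_1,k_1}\cdots a_{i_n,k_n}),\qquad
\xi_c=\operatorname{Re}T_c+\operatorname{Im}T_c .
\]
By second order freeness the $\xi_c$ converge in moments to independent
standard Gaussian variables $\zeta_c$ (see Lemma \ref{field}). For a
finitely supported family $\vm=(m_c)$ of non-negative integers let
\[
H_{\vm}=\prod_c h_{m_c}(\xi_c),\qquad
\hat F(\vm)=\E\big((F-\E F)H_{\vm}\big),
\]
where the $h_n$ are the orthonormal Hermite polynomials.

The functions $F$ that we have in mind are those which are invariant
under simultaneous unitary conjugation and satisfy
\begin{equation}\label{lip}
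|F(X)-F(X')|\leq C\sum_{i,j}\Tr|X_{i,j}-X'_{i,j}|
\end{equation}
with $C$ independent of $N$. Traces of polynomials and (\ref{max}) are of
this kind. We shall only need a mean square form of (\ref{lip}). For
skew-adjoint $A$ let $\partial_{i,A}F$ be the derivative of $F$ along
$t\mapsto U_ie^{tA}$ at $t=0$. We extend this linearly to all matrices
$A$, and define $\nabla_iF$ and $\Gamma$ by
\[
\partial_{i,A}F=\Tr(A\nabla_iF),\qquad
\Gamma(F,G)=\sum_i\tr\big((\nabla_iF)^*\nabla_iG\big).
\]

\begin{definition}\label{observable}
An \textit{observable} is a real function $F$ of $X$, given for each $N$,
which is invariant under simultaneous unitary conjugation, is Lipschitz
in $U_1,\dots,U_d$, and satisfies, for each $i$ and some $C$ independent
of $N$,
\begin{itemize}
\item[(a)] $\nabla_iF=\sum_j[D_{i,j},R_{i,j}]+Z_i$ with
$\sum_j\E|R_{i,j}|_2^2\leq C$ and $\E|Z_i|_2^2\to0$;
\item[(b)] $\|\E((\nabla_iF)^*\nabla_iF)\|\leq C$.
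\end{itemize}
\end{definition}

Condition (a) bounds the gradient with respect to $X$, and (b) prevents
it from being carried by a few directions. Both follow from (\ref{lip}).
No relation between different values of $N$ is assumed.

To illustrate the problem let us look at the simplest cases. The
observable $|\xi_c|$ shows that non-linear functions of the field have to
be allowed. For Gaussian matrices nothing more is needed: a Lipschitz
function is close to the part of bounded degree of its Hermite expansion,
and an invariant polynomial is a polynomial in traces. (Invariant theory
is used in a similar way by Kunisky, Moore, and Wein \cite{kmw}.) In our
model this argument fails, because already in the lowest degree we find
\begin{equation}\label{rough}
F=\Tr(U_1SU_1^*\,a_{2,1})
\end{equation}
for arbitrary $S$. Suppose that $D_1$ is a commuting family with limit
distribution $\mu$, and $S=s(D_1)$. Then (a) is essentially a bound on
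$\iint|s(u)-s(v)|^2|u-v|^{-2}\,d\mu\,d\mu$. Such a bound prevents $s$ from
oscillating rapidly when $\mu$ is uniform on an interval or a square, but
not when it is uniform on a cube. The general form of this distinction is
the following.

\begin{definition}\label{recurrent}
Let $x=(x_1,\dots,x_r)$ generate $M$ and act on $L^2(M)$ on the left. For
a Hilbert--Schmidt operator $K$ on $L^2(M)$ let
$\cE(K)=\sum_j\|[x_j,K]\|_{\HS}^2$. We call $x$ \textit{recurrent} if for
every $\epsilon>0$ there is such a $K$ with $0\leq K\leq1$,
$|K1-1|_2\leq\epsilon$, and $\cE(K)\leq\epsilon$.
\end{definition}

Since $1$ is a cyclic vector, these operators tend strongly to the
identity, and they can be taken of finite rank. So recurrence means that
$k_2(x)=0$, where $k_2$ is the invariant that Voiculescu \cite{v}
introduced to study diagonalization modulo Hilbert--Schmidt operators. It
vanishes for one self-adjoint operator and for two commuting ones. We can
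now state our results.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] Each of $x_1,\dots,x_d$ is recurrent.
\item[(ii)] For every observable $F$ and every $\epsilon>0$ there is a
finite set $\cM$ such that
\[
\limsup_N\Big\|F-\E F-\sum_{\vm\in\cM}\hat F(\vm)H_{\vm}\Big\|_2
\leq\epsilon .
\]
\end{itemize}
In particular {\rm(ii)} holds when each family is a single self-adjoint
or normal matrix, whatever its limit distribution.
\end{theorem}

The coefficients $\hat F(\vm)$ are bounded. Thus, when (i) holds, every
subsequential limit of $(F-\E F,\xi)$ has the form $(\Phi(\zeta),\zeta)$:
there is no randomness other than that of the traces. Whether $\Phi$ is
linear can be tested with the numbers $\Gamma(F,\xi_c)$, which are
normalized traces and hence first order quantities.

\begin{theorem}\label{clt}
Let each $x_i$ be recurrent, and let $F$ be an observable with
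$\Var\Gamma(F,\xi_c)\to0$ for all $c$. Then for all real $s$
\begin{equation}\label{gauss}
\E\,e^{\mathrm{i}s(F-\E F)}-e^{-s^2\Var(F)/2}\longrightarrow0 .
\end{equation}
If in addition $\E\,\Gamma(F,\xi_c)\to g_c$ for all $c$, then $F-\E F$
converges in distribution, jointly with $\xi$, to
$\sum_c\frac{g_c}{2|c|}\,\zeta_c$.
\end{theorem}

Section 2 contains what we need about recurrent tuples and the unitary
group, and section 3 the proofs of both theorems. In sections 4 and 5 we
treat optimization problems, commuting matrices, and group
representations. In section 6 we discuss the hypotheses.

\section{preliminaries on recurrence and the unitary group}

\begin{lemma}\label{lipschitz}
An invariant function satisfying $(\ref{lip})$ is an observable.
\end{lemma}

\begin{proof}
Where $F$ is differentiable we have
$|\Tr(A\nabla_iF)|\leq C\sum_j\Tr|[A,D_{i,j}]|$ for skew-adjoint $A$. By
the Hahn--Banach theorem $\nabla_iF=\sum_j[D_{i,j},R_j]$ with
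$\|R_j\|\leq C$. This gives (b). For (a) we take the solution $(R_j)$ of
least $L^2$-norm, which is linear in $\nabla_iF$ and so is measurable.
\end{proof}

\begin{notation}
When only one family is involved we drop the index $i$. We identify
$y\otimes z\in M\otimes M$ with the operator $\eta\mapsto\tau(z\eta)y$ on
$L^2(M)$. A finite sum $t=\sum y\otimes z$ of tensor products of
polynomials thus gives a finite rank operator $t(x)$. It also gives a map
$t(D):B\mapsto\sum y(D)Bz(D)$ on $M_N(\bC)$. Expanding both norms shows
that
\begin{equation}\label{transfer}
N^{-2}\|t(D)\|_{\HS}^2\longrightarrow\|t(x)\|_{\HS}^2 .
\end{equation}
In this correspondence $[x_j,t(x)]$ goes with $B\mapsto[D_j,t(D)B]$.
\end{notation}

\begin{lemma}\label{normalize}
If $x$ is recurrent and $\epsilon>0$, there is an operator
$K=\sum_{k,l=0}^mK_{kl}\,e_k(x)\otimes e_l(x)$ with $0\leq K\leq1$,
$K1=1$, and $\cE(K)\leq\epsilon$.
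\end{lemma}

\begin{proof}
Let $\Pi_m$ be the projection onto the span of $e_0(x),\dots,e_m(x)$, and
take $K$ as in Definition \ref{recurrent}. Then
$K'=\Pi_0+\Pi_0^\perp K\Pi_0^\perp$ satisfies
$\|K-K'\|_{\HS}\leq2|K1-1|_2$, and $\Pi_mK'\Pi_m\to K'$ in
Hilbert--Schmidt norm. The seminorm $\cE^{1/2}$ is continuous for this
norm.
\end{proof}

\begin{lemma}\label{transient}
The tuple $x$ fails to be recurrent if and only if there are a non-zero
projection $p\in M$ and a constant $C$ such that
\begin{equation}\label{hardy}
|\langle p,K1\rangle|\leq C\,\cE(K)^{1/2}
\end{equation}
for all Hilbert--Schmidt $K$. In this case $pMp$ has no minimal
projection, and for each self-adjoint contraction $s\in pMp$ there are
$L_1,\dots,L_r$ with
\[
s\otimes1-1\otimes s=\sum_j[x_j,L_j],\qquad
\sum_j\|L_j\|_{\HS}^2\leq4C^2 .
\]
\end{lemma}

\begin{proof}
Clearly (\ref{hardy}) excludes recurrence. For the converse consider the
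linear space of all vectors $([x_1,K],\dots,[x_r,K],K1)$. We first show
that if $(0,\dots,0,1)$ is in its closure then $x$ is recurrent.

Let $f(t)=\min(|t|/\delta,1)$ and
$\tilde K=\left(\begin{smallmatrix}0&K\\K^*&0\end{smallmatrix}\right)$.
Computing in an eigenbasis of $\tilde K$ gives
$\|[y,f(\tilde K)]\|_{\HS}\leq\delta^{-1}\|[y,\tilde K]\|_{\HS}$ for any
bounded $y$. The upper left corner of $f(\tilde K)$ is the positive
Hilbert--Schmidt contraction $K'=f(|K^*|)$, so
$\cE(K')\leq2\delta^{-2}\cE(K)$. Since $\|(1-K')K\|\leq\delta$ we also
have $|K'1-1|_2\leq\delta+|K1-1|_2$. Choosing first $\delta$ and then $K$
we see that $x$ is recurrent.

Thus if $x$ is not recurrent, some vector orthogonal to our space has last
component $a\neq0$, and $|\langle a,K1\rangle|\leq C\cE(K)^{1/2}$. Right
multiplications commute with the $x_j$. Composing $K$ with one of them we
get
\begin{equation}\label{module}
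|\langle ay,K1\rangle|\leq C\|y\|\,\cE(K)^{1/2}\qquad(y\in M).
\end{equation}
We may choose $y$ so that $ay$ is a non-zero spectral projection of
$|a^*|$. This proves (\ref{hardy}).

Now assume (\ref{hardy}). If $q\leq p$ were minimal, then $Mq$ would be
finite dimensional and the projection onto it would violate (\ref{hardy}).
Applying (\ref{module}) with $a=p$ and $y=s$ to both $K$ and $K^*$ gives
$|\langle s\otimes1-1\otimes s,K\rangle_{\HS}|\leq2C\cE(K)^{1/2}$. The
$L_j$ now come from the Riesz representation theorem.
\end{proof}

\begin{notation}
Let $(A_s)_s$ be the matrix units, so that $\sum_sA_s^*BA_s=\Tr(B)1$. For
matrices $y$ and $z$ put
\[
\Lambda_i(y,z)=\frac1N\sum_s\partial_{i,A_s^*}\,\partial_{i,zA_sy},
\qquad\cL=\sum_i\Lambda_i(1,1).
\]
The adjoint of $\partial_{i,A}$ is $\partial_{i,A^*}$. Hence
\begin{equation}\label{form}
\langle F,\Lambda_i(y,z)G\rangle
=\E\tr\big((\nabla_iF)^*\,y\,(\nabla_iG)\,z\big),
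\end{equation}
and in particular $\langle F,\cL G\rangle=\E\,\Gamma(F,G)$.

Let $V=\bC^N$ and $W_n=V^{\otimes n}\otimes\bar V^{\otimes n}$. We index
the factors $V$ by $\alpha$ and the factors $\bar V$ by $\beta$, and
identify $V_\alpha\otimes\bar V_\beta$ with $(M_N(\bC),|\cdot|_2)$. We
write $y^{(\alpha)}$ for left multiplication by $y$, which acts on
$V_\alpha$, and $z^{[\beta]}$ for right multiplication by $z$, which acts
on $\bar V_\beta$. An operator $\Pi$ on $M_N(\bC)$ acting on
$V_\alpha\otimes\bar V_\beta$ is written $\Pi^{(\alpha,\beta)}$.

A function of $X$ is unchanged when $U_i$ is multiplied by a scalar. So
its Peter--Weyl expansion in $U_i$ only involves highest weights $\lambda$
with $\sum_k\lambda_k=0$. We call $\frac12\sum_k|\lambda_k|$ the
\textit{degree} of $\lambda$; it is the least $n$ such that the
representation occurs in $W_n$. For $\vn=(n_1,\dots,n_d)$ let $P_{\vn}$ be
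the projection onto the functions having degree $n_i$ in $U_i$ for each
$i$, and let $|\vn|=\sum_in_i$. This projection commutes with
translations, with the $\partial_{i,A}$, and with complex conjugation. We
fix an isometry
\[
J:\operatorname{ran}P_{\vn}\longrightarrow
W_{n_1}\otimes\cdots\otimes W_{n_d}\otimes\cH
\]
which carries right translations to the natural action of $U(N)^d$, where
$\cH$ is a multiplicity space. Vectors in the range of $J$ are
\textit{traceless}: they are annihilated by each contraction
$\langle1|^{(\alpha,\beta)}:W_{n_i}\to W_{n_i-1}$, as this map is
equivariant.
\end{notation}

\begin{lemma}\label{casimir}
{\rm(i)} $\sum_{\vn}|\vn|\,\|P_{\vn}F\|_2^2\leq\E\,\Gamma(F,F)$.

{\rm(ii)} On $W_n$ the operator $\Lambda(y,z)$ acts as
\[
\tr(z)\sum_\alpha y^{(\alpha)}+\tr(y)\sum_\beta z^{[\beta]}
-\sum_{\alpha,\beta}\big(|y\rangle\langle z^*|
+|z\rangle\langle y^*|\big)^{(\alpha,\beta)}
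\]
plus an operator of norm at most $2n^2\|y\|\,\|z\|/N$. In particular
$\cL=2|\vn|+O(1/N)$ on the range of $P_{\vn}$.
\end{lemma}

\begin{proof}
The Casimir operator $N\Lambda(1,1)$ has the eigenvalue
$\sum_k\lambda_k^2+\frac12\sum_{k,l}|\lambda_k-\lambda_l|$. Since
$\sum_l|\lambda_k-\lambda_l|\geq N|\lambda_k|$, this is at least $N$ times
the degree. This proves (i).

On $W_n$ the derivative $\partial_A$ acts as
$\sum_\alpha A^{(\alpha)}-\sum_\beta A^{[\beta]}$. We multiply out and use
$\sum_sA_s^*BA_s=\Tr(B)1$. The terms in which both derivatives act on the
same factor give the first two sums. Those in which they act on one
$V_\alpha$ and one $\bar V_\beta$ give the third. Each of the other
$2n(n-1)$ terms is $N^{-1}$ times the flip of two factors, multiplied by
$y$ and $z$. For the last claim note that when $y=z=1$ the third sum
vanishes on traceless vectors.
\end{proof}

A \textit{letter} from family $i$ will mean a matrix $U_iq(D_i)U_i^*$ of
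trace zero, where the polynomial $q$ has bounded degree and convergent
coefficients. A product of letters is \textit{reduced} if neighbours come
from different families, and \textit{cyclically reduced} if the first and
last letters do as well. We use second order freeness in the following
form \cite[\S3]{mss}. Centred traces of polynomials in $X$ converge in
moments to a Gaussian family, and for cyclically reduced words
\begin{equation}\label{spoke}
\operatorname{cov}\big(\Tr(a_1\cdots a_n),\Tr(a'_m\cdots a'_1)\big)
=\delta_{m,n}\sum_{k=1}^n\prod_{l=1}^n\E\tr(a_la'_{l+k})+o(1),
\end{equation}
with indices modulo $n$. That traces are approximate eigenfunctions of
the Laplacian is familiar from Stein's method; see e.g.\ \cite{f}.

\begin{lemma}\label{field}
The $\xi_c$ converge in moments to independent standard Gaussian
variables, so the $H_{\vm}$ are asymptotically orthonormal. If the
necklaces of $\vm$, counted with multiplicity, contain $n_i$ letters from
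family $i$, then
\[
\big\|\cL H_{\vm}-2|\vn|H_{\vm}\big\|_2\to0
\quad\mbox{and}\quad\|H_{\vm}-P_{\vn}H_{\vm}\|_2\to0 .
\]
\end{lemma}

\begin{proof}
We show by induction on $n\geq1$ that the trace $T$ of a reduced word of
length $n$ is bounded in every $L^p$, $p<\infty$, and that $\E T\to0$. For
$n=1$ we have $T=0$. If $n>1$ and the first and last letters come from the
same family, we write their product as a scalar plus a letter and obtain
two shorter reduced words.

So let the word be cyclically reduced. For a letter $a$ we have
$N^{-1}\sum_s[A_s^*,[A_s,a]]=2a$. If $T=\Tr(aubv)$ with $a$ and $b$
letters from the same family, then
\begin{align*}
\sum_s\Tr\big([A_s^*,a]u[A_s,b]v\big)
&=\Tr(au)\Tr(bv)+\Tr(ub)\Tr(va)\\
&\quad-\Tr(aub)\Tr(v)-\Tr(u)\Tr(bva),
\end{align*}
and all eight words are reduced, non-empty, and shorter than $n$. Thus
$\cL T=2nT+O(1/N)$ in every $L^p$. As $\E\,\cL T=0$ we get $\E T\to0$, and
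$T-\E T$ is bounded in $L^p$ by second order freeness. This completes the
induction.

Now $\overline{T_c}=T_{c^*}$, where $c^*$ is $c$ read backwards, and
$\E(T_c\overline{T_{c'}})\to\delta_{c,c'}$ by (\ref{spoke}). This gives
the first assertion. Next, $\Gamma(\xi_c,\xi_{c'})$ is the normalized
trace of a polynomial, with mean
$\langle\xi_c,\cL\xi_{c'}\rangle$. It therefore tends to
$2|c|\delta_{c,c'}$ in every $L^p$. By the chain rule
\[
\cL H_{\vm}=\sum_c\frac{\partial H_{\vm}}{\partial\xi_c}\cL\xi_c
-\sum_{c,c'}\frac{\partial^2H_{\vm}}{\partial\xi_c\partial\xi_{c'}}
\Gamma(\xi_c,\xi_{c'}),
\]
and the identity $th_k'-h_k''=kh_k$ gives the first limit. Finally
$H_{\vm}$ only has components of degree $\vn'\leq\vn$. For $\vn'\neq\vn$
these tend to zero, by the first limit and Lemma \ref{casimir}(ii).
\end{proof}

\section{proof of the main theorem}

In the first three lemmas of this section we fix an observable $F$, a
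degree $\vn\neq0$, and an index $i$. We drop $i$ from the notation and
write $n=n_i$. Let $G=P_{\vn}F$ and $v=JG$. The matrix $\nabla G$ is
skew-adjoint, and is obtained by applying $P_{\vn}$ to each entry of
$\nabla F$. So $G$ again satisfies (a) and (b). By Lemma \ref{casimir}(i)
the norm of $v$ is bounded. Constants $C$ may depend on $F$ and $\vn$.

\begin{lemma}\label{flat}
For every linear map $\cT$ on $M_N(\bC)$,
\[
\E\,|\cT\nabla G|_2^2\leq CN^{-2}\|\cT\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
Let $y\geq0$. By (\ref{form}) and (b),
$\langle v,\Lambda(y,1)v\rangle\leq C\tr(y)$. We now apply Lemma
\ref{casimir}(ii). The second sum is positive, the third contributes
nothing because $v$ is traceless, and $\|y\|/N\leq\tr(y)$. Hence
$\langle v,y^{(\alpha)}v\rangle\leq C\tr(y)$ for each $\alpha$. Using
$\Lambda(1,y)$ we get the same bound for $y^{[\beta]}$. Therefore for
every matrix $A$
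\[
\|\partial_AG\|_2\leq\sum_\alpha\|A^{(\alpha)}v\|
+\sum_\beta\|A^{[\beta]}v\|\leq C|A|_2 .
\]
Let $\cT^t$ be the transpose of $\cT$ for the bilinear form $\Tr(AB)$.
Then
\[
\E\,|\cT\nabla G|_2^2=\frac1N\sum_s\|\partial_{\cT^tA_s}G\|_2^2
\leq\frac CN\sum_s|\cT^tA_s|_2^2=\frac C{N^2}\|\cT\|_{\HS}^2.\qedhere
\]
\end{proof}

Given $K$ as in Lemma \ref{normalize}, let
$\Lambda_K=\sum_{k,l}K_{kl}\Lambda(b_k,b_l)$. We shall see that this
operator is small on $G$, and that it can only be small on tensors built
from $b_0,\dots,b_m$.

\begin{lemma}\label{small}
$\limsup_N\langle v,\Lambda_Kv\rangle\leq C\cE(K)^{1/2}$, with $C$
independent of $K$.
\end{lemma}

\begin{proof}
Let $\cK B=\sum K_{kl}b_kBb_l$ and $\cT_jB=[D_j,\cK B]$. The norm of $\cK$
is bounded in $N$. So by (\ref{form}) and (a)
\[
\langle v,\Lambda_Kv\rangle=\E\tr\big((\nabla G)^*\cK\nabla G\big)
=\sum_j\E\tr(R_j^*\,\cT_j\nabla G)+o(1).
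\]
By (\ref{transfer}), $N^{-2}\sum_j\|\cT_j\|_{\HS}^2\to\cE(K)$. The claim
follows from the Cauchy--Schwarz inequality and Lemma \ref{flat}.
\end{proof}

Let $\Pi$ be the projection of $M_N(\bC)$ onto the span of
$b_0,\dots,b_m$. Let $W_n^0\subset W_n$ be spanned by the ranges of the
projections $\prod_\alpha\Pi^{(\alpha,\sigma(\alpha))}$, $\sigma\in S_n$.

\begin{lemma}\label{tensor}
For any Hilbert space $\cH'$ and any $w\in W_n\otimes\cH'$,
\[
\dist(w,W_n^0\otimes\cH')^2\leq\frac n2\langle w,\Lambda_Kw\rangle
+O(1/N)\|w\|^2 .
\]
\end{lemma}

\begin{proof}
All errors below are in operator norm, with $n$ and $K$ fixed. Let
$Q_\alpha=\sum_\beta\Pi^{(\alpha,\beta)}$. We have $\tr(b_k)=\delta_{k,0}$
and $K_{k0}=K_{0k}=\delta_{k,0}$. Also the matrix $(K_{kl})$ and its
transpose are positive contractions. So Lemma \ref{casimir}(ii) gives
\begin{equation}\label{lower}
\Lambda_K\geq2\sum_\alpha(1-Q_\alpha)-O(1/N).
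\end{equation}

If two pairs share exactly one index then
\begin{equation}\label{overlap}
\Pi^{(\alpha,\beta)}\Pi^{(\alpha',\beta')}=O(1/N).
\end{equation}
Indeed, the unit vector $b_k$ is the tensor
$N^{-1/2}\sum_{u,u'}(b_k)_{uu'}\,\delta_u\otimes\bar\delta_{u'}$. So
$\langle b_k|^{(\alpha,\beta)}|b_l\rangle^{(\alpha',\beta')}$ maps one of
the unshared factors to the other by $N^{-1}$ times a product of $b_k$ and
$b_l$, and these matrices have bounded norm.

It follows that $Q_\alpha^2=Q_\alpha+O(1/N)$, and then from (\ref{lower})
that
\[
\sum_\alpha\|(1-Q_\alpha)w\|^2\leq\tfrac12\langle w,\Lambda_Kw\rangle
+O(1/N)\|w\|^2 .
\]
Next expand $Q_1\cdots Q_n$ as a sum over maps $\sigma$ from
$\{1,\dots,n\}$ to itself. If $\sigma$ is not injective, take two
successive factors with the same $\beta$. They commute with the factors
between them, so the term is $O(1/N)$ by (\ref{overlap}). The other terms
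have range in $W_n^0$. Since
$1-Q_1\cdots Q_n=\sum_\alpha Q_1\cdots Q_{\alpha-1}(1-Q_\alpha)$ and
$\|Q_\alpha\|\leq1+O(1/N)$, we obtain
\[
\dist(w,W_n^0\otimes\cH')\leq\sum_\alpha\|(1-Q_\alpha)w\|+O(1/N)\|w\| .
\]
Squaring proves the lemma.
\end{proof}

\medskip\noindent\textit{Proof of Theorem \ref{main}, {\rm(i)} implies
{\rm(ii)}:} By (b) and Lemma \ref{casimir}(i) the components of $F$ with
$|\vn|>L$ have total squared norm at most $C/L$. So consider a single
$G=P_{\vn}F$ with $\vn\neq0$, and let $\delta>0$. Choose for each family
an operator $K$ as in Lemma \ref{normalize}, with $\cE(K)$ small. The
projections onto the $W_{n_i}^0$ act on different tensor factors. Hence by
Lemmas \ref{small} and \ref{tensor} there is, for large $N$, a vector
\[
v_0\in W_{n_1}^0\otimes\cdots\otimes W_{n_d}^0\otimes\cH
\quad\mbox{with}\quad\|JG-v_0\|\leq\delta .
\]
Then $G_0=J^*v_0$ has degree $\vn$ and $\|G-G_0\|_2\leq\delta$.

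As $J^*$ is equivariant, $G_0(U)=\ell(U\cdot v_0)$, where $\ell(w)$ is the
value of $J^*w$ at the identity. The action of $U_i$ sends $b_{i,k}$ to
$a_{i,k}$. Thus $G_0$ is a sum of multilinear forms evaluated at matrices
$a_{i,k}$, where $n_i$ of the arguments come from family $i$ and $k$ is
bounded independently of $N$.

Now average over the left translations
$(U_1,\dots,U_d)\mapsto(UU_1,\dots,UU_d)$. This fixes $G$, preserves the
degree, and does not increase distances. So we may suppose that the forms
are invariant under conjugation. By Schur--Weyl duality $G_0$ is then a
linear combination of products of traces of words in their arguments.

Suppose that such a product contains $a_{i,0}=1$, or a trace of a single
letter, or two cyclically adjacent letters from one family. Then it has
degree less than $n_i$ in some $U_i$, and is annihilated by $P_{\vn}$. The
remaining products are monomials in the $T_c$. Modulo lower degrees they
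are combinations of those $H_{\vm}$ which have $n_i$ letters from family
$i$. Hence $G_0=P_{\vn}G_0$ is in the span of a fixed finite set of such
functions $P_{\vn}H_{\vm}$. By Lemma \ref{field} these are asymptotically
orthonormal, so the coefficients of $G_0$ are bounded. By the same lemma
we may replace $P_{\vn}H_{\vm}$ by $H_{\vm}$, with an error $o(1)$.

Choosing $L$ large and then $\delta$ small, we see that for large $N$ the
function $F-\E F$ is within $\epsilon$ of the span of a fixed finite set
$\{H_{\vm}\}_{\vm\in\cM}$. The Gram matrix of this set tends to the
identity. So the orthogonal projection of $F-\E F$ onto its span is
$\sum_{\vm\in\cM}\hat F(\vm)H_{\vm}+o(1)$. \qed

\medskip\noindent\textit{Proof of Theorem \ref{main}, {\rm(ii)} implies
{\rm(i)}:} Suppose that $x=x_1$ is not recurrent, and let $p$ be as in
Lemma \ref{transient}. As $pMp$ has no minimal projection, it contains
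self-adjoint elements $s_1,s_2,\dots$, orthogonal in $L^2$, with
$s_\nu^2=p$ and $\tau(s_\nu)=0$. Choose self-adjoint polynomials $q_\nu$
with $|q_\nu(x)-s_\nu|_2\leq1/\nu$ and $\|q_\nu(D_1)\|\leq2$. (Take any
good approximation and compose it with a polynomial close to the
truncation to $[-1,1]$.) Let $L_{\nu,j}$ be the operators given by Lemma
\ref{transient} for $s_\nu$, and choose polynomial tensors $t_{\nu,j}$
with $\|t_{\nu,j}(x)-L_{\nu,j}\|_{\HS}\leq1/\nu$.

Let $F$ be given by (\ref{rough}) with $S=q_\nu(D_1)$. Then
\[
\nabla_1F=[S,B],\qquad\nabla_2F=[b_{2,1},B'],
\]
where $B=U_1^*a_{2,1}U_1$ and $B'=U_2^*U_1SU_1^*U_2$. So (b) holds
uniformly in $\nu$. So does (a) for $i=2$, because $b_{2,1}$ is a
polynomial in $D_2$ and $[yz,B']=[y,zB']+[z,B'y]$.

The matrix $B$ is unitarily invariant and traceless, and $|B|_2=1$. By
Schur's lemma its covariance is $(N^2-1)^{-1}$ times the projection onto
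the traceless matrices. Thus $\E|\cT B|_2^2\leq\|\cT\|_{\HS}^2/(N^2-1)$
for any linear map $\cT$. Put $R_{1,j}=t_{\nu,j}(D_1)B$ and
$Z_1=[S,B]-\sum_j[D_{1,j},R_{1,j}]$. By (\ref{transfer}),
\[
\limsup_N\sum_j\E|R_{1,j}|_2^2\leq C,\qquad
\limsup_N\E|Z_1|_2^2\leq(2+2r)^2/\nu^2,
\]
with $C$ independent of $\nu$. Hence $F$ is an observable if we let $\nu$
tend to infinity with $N$ slowly enough. Since $s_\nu\to0$ weakly, we can
also arrange that $\tr(S^2)\to\tau(p)$ and $\tr(Sb_{1,k})\to0$ for all
$k\geq0$.

By Schur's lemma again, $\Var F\to\tau(p)>0$, and
$\E(F\Tr(a_{1,k}a_{2,l}))\to0$ for all $k,l\geq1$. As $F$ has degree
$(1,1,0,\dots,0)$, its other coefficients tend to zero by Lemma
\ref{field}. So (ii) fails. \qed

\medskip
The last sentence of Theorem \ref{main} follows from Proposition
\ref{commuting} below.

\medskip\noindent\textit{Proof of Theorem \ref{clt}:} Let
$\sum_cm_c\geq2$ and let $\vn$ be as in Lemma \ref{field}. Then
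\[
2|\vn|\,\hat F(\vm)=\langle F,\cL H_{\vm}\rangle+o(1)
=\sum_c\E\Big(\frac{\partial H_{\vm}}{\partial\xi_c}\,
\Gamma(F,\xi_c)\Big)+o(1).
\]
By hypothesis we may replace $\Gamma(F,\xi_c)$ by its mean, which is
bounded. Each $\partial H_{\vm}/\partial\xi_c$ is a multiple of some
$H_{\vm'}$ with $\vm'\neq0$, so its mean tends to zero. Thus
$\hat F(\vm)\to0$. For $H_{\vm}=\xi_c$ the same calculation gives
$\hat F(\vm)=\E\,\Gamma(F,\xi_c)/(2|c|)+o(1)$.

By Theorem \ref{main}, $F-\E F$ is therefore asymptotically within
$\epsilon$ in $L^2$ of a finite linear combination of the $\xi_c$ with
these bounded coefficients. The same is true for any larger finite set of
necklaces. Both assertions now follow from Lemma \ref{field} on letting
$\epsilon\to0$. \qed

\section{First example -- optimization problems}

Let $Y$ run over a non-empty compact set of tuples of $N\times N$
contractions, invariant under simultaneous conjugation. The length of the
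tuples is fixed, but the set may depend on $N$ in any way. For example
$Y$ may be a tuple of unitaries, a flag of projections, or a
representation of a finitely generated group.

The value (\ref{max}) is not always asymptotically Gaussian, as is shown
by $\max_{y=\pm1}y\Tr(a_{1,1}a_{2,1})$. We shall see that this is
exceptional. Let $P_0$ be any self-adjoint polynomial in $X,Y,Y^*$, and
let $P_1,P_2,\dots$ be the real and imaginary parts of all monomials.
Choose $\epsilon_k>0$, as small as we please, with
$\sum_k\epsilon_k(1+\deg P_k)<\infty$. Let the $t_k$ be independent and
uniform on $[-\epsilon_k,\epsilon_k]$, and put
\[
F_t(X)=\max_Y\Big(\Tr P_0(X,Y)+\sum_{k\geq1}t_k\Tr P_k(X,Y)\Big).
\]
Means and variances will be taken with $t$ fixed. Perturbations of this
kind are a standard device in the theory of spin glasses; see
\cite[Chapter 3]{p}.

\begin{theorem}\label{generic}
Let each $x_i$ be recurrent. Then $(\ref{gauss})$ holds for $F_t$, in
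probability with respect to $t$. Moreover the variance does not
degenerate:
$\lim_{\eta\to0}\limsup_N\mathrm{P}(\Var F_t\leq\eta^2)=0$.
\end{theorem}

\begin{proof}
The functions $F_t$ satisfy (\ref{lip}) uniformly in $t$, also when one
$t_k$ is increased by at most $1$. So they are observables, and have
uniformly bounded variance by Lemma \ref{casimir}(i).

Fix $k$ and regard $f=F_t/N$ as a function of $t_k$. It is convex and its
right derivative satisfies $|f'|\leq1$. For $0<h\leq1$,
\[
0\leq\frac{f(t_k+h)-f(t_k)}h-f'(t_k)\leq f'(t_k+h)-f'(t_k).
\]
The integral of the right hand side over $t_k$ is at most $2h$, and the
difference quotient has standard deviation $O(1/(Nh))$. Taking
$h=N^{-1/2}$ we get $\int\E|f'-\E f'|\,dt_k\to0$, uniformly in the other
coordinates. Hence every sequence of sizes has a subsequence along which,
for almost every $t$,
\begin{equation}\label{lln}
\Var\big(N^{-1}\partial F_t/\partial t_k\big)\to0
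\quad\mbox{for all }k .
\end{equation}

For almost all $(U,t)$ the function $F_t$ is differentiable in $U$ and in
each $t_k$. At such a point let $Y$ be a maximizer. The function obtained
by freezing $Y$ touches $F_t$ from below, and so has the same derivatives.
Thus $N^{-1}\partial F_t/\partial t_k=\tr P_k(X,Y)$ and, with $t_0=1$,
\[
\Gamma(F_t,\xi_c)=\sum_{k\geq0}t_k\,
\Gamma\big(\Tr P_k(\,\cdot\,,Y),\xi_c\big).
\]
The $k^{th}$ term is $O(|t_k|\deg P_k)$, so the series converges
uniformly. Each term is a linear combination of a fixed finite number of
the $\tr P_l(X,Y)$, with bounded coefficients not depending on $X$. So
(\ref{lln}) gives $\Var\Gamma(F_t,\xi_c)\to0$, and Theorem \ref{clt}
applies along the subsequence. This proves the first claim.

For the second, let $P_k$ be the real part of $X_{1,j}X_{2,j'}$, where
$x_{1,j}$ and $x_{2,j'}$ are not scalars. By (\ref{spoke}) the standard
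deviation $\sigma$ of $\Tr P_k$ has a positive limit. Since
$F_t-t_k\Tr P_k$ does not depend on $t_k$, the values of $t_k$ with
$\Var F_t\leq\eta^2$ lie in an interval of length $2\eta/\sigma$.
\end{proof}

No convexity in $Y$ was used, and we did not need to know that
$\E F_t/N$ converges. The theorem also holds when $\max_Y(\cdots)$ is
replaced by the free energy $N^{-1}\log\int e^{N(\cdots)}d\nu(Y)$, for any
conjugation invariant probability measure $\nu$. In the proof one replaces
evaluation at the maximizer by the Gibbs average.

\section{Second example -- commuting matrices and groups}

Let us now decide condition (i) in two cases. That $k_2$ vanishes for a
normal operator is due to Voiculescu \cite{v}, as is the relation of
$k_2$ to capacity and recurrence (see \cite{v2}). We include the short
proofs.

\begin{proposition}\label{commuting}
A commuting tuple with joint distribution $\mu$ on $\mathbb{R}^r$ is
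recurrent if and only if $\int|u-v|^{-2}\,d\mu(v)=\infty$ for $\mu$-almost
every $u$. This always holds if $r\leq2$. It fails if $r\geq3$ and $\mu$
has a bounded density.
\end{proposition}

\begin{proof}
Writing $K$ as an integral kernel and $p=1_\Omega$ we have
\[
\cE(K)=\iint|u-v|^2|K(u,v)|^2\,d\mu\,d\mu,\qquad
\langle p,K1\rangle=\int_\Omega\int K(u,v)\,d\mu(v)\,d\mu(u).
\]
So (\ref{hardy}) holds for some $C$ exactly when
$\int_\Omega\int|u-v|^{-2}\,d\mu\,d\mu<\infty$. Lemma \ref{transient} now
gives the criterion, and the last claim follows at once.

For $r\leq2$ regard $\mu$ as a measure on the plane. Differentiating
Lebesgue measure with respect to $\mu$ shows that
$\liminf_{t\to0}\mu(B(u,t))/t^2>0$ for $\mu$-almost every $u$. For such $u$
the integral, which equals $2\int_0^\infty\mu(B(u,t))t^{-3}dt$, diverges.
\end{proof}

Next let $g_1,\dots,g_k$ generate a group. Let $D$ consist of the real and
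imaginary parts of their images in unitary representations whose
normalized characters tend to $\delta_e$. The limit $x$ is then given by
the left regular representation $\lambda$.

\begin{proposition}
The tuple $x$ is recurrent if and only if the simple random walk on the
group is recurrent.
\end{proposition}

\begin{proof}
The walk is recurrent if and only if there are finitely supported
functions $0\leq f\leq1$ with $f(e)=1$ and
$\sum_{j,h}|f(g_jh)-f(h)|^2$ arbitrarily small \cite[\S2]{w}. We have
$\cE(K)=\sum_j\|\lambda(g_j)^*K\lambda(g_j)-K\|_{\HS}^2$. Given $f$ we take
for $K$ the operator of multiplication by $f$. Conversely, given $K$ its
diagonal $f$ is in $\ell^2$, has energy at most $\cE(K)$, and has $f(e)$
close to $1$. It remains to approximate $f$ in $\ell^2$.
\end{proof}

By Varopoulos's theorem \cite[\S3]{w} the infinite groups with this
property are those having $\mathbb{Z}$ or $\mathbb{Z}^2$ as a subgroup of
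finite index.

\section{concluding remarks -- the role of the hypotheses}

\begin{remark}
The families $D_i$ may be random, provided that they are independent of
the $U_i$ and converge almost surely. For functions satisfying (\ref{lip})
our theorems then apply conditionally, and describe $F-\E(F\mid D)$. For
independent unitarily invariant self-adjoint matrices the remaining term
$\E(F\mid D)$ is a function of the separate spectra.
\end{remark}

\begin{remark}
Condition (b) cannot be dropped. Let $D_1$ be a single matrix with a
simple eigenvalue at a fixed distance from the rest of its spectrum, and
let $S$ be $\sqrt N$ times the eigenprojection. Then (\ref{rough})
satisfies (a) and its variance tends to $1$. But $\tr(Sb_{1,k})\to0$ for
each $k$, so all of its coefficients tend to zero.
\end{remark}

\begin{remark}
We proved that (ii) implies (i) using the whole class of observables. We
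do not know if the functions satisfying (\ref{lip}) always suffice for
this, but some condition on the $x_i$ is needed for them too. Let $D_1$
consist of the real and imaginary parts of unitaries $u_j$ such that
$|B-\tr(B)|_2^2\leq C\sum_j|[u_j,B]|_2^2$ for all $B$. Typical tuples of
three Haar unitaries have this property \cite{h}. For
$\phi(t)=\operatorname{sgn}(t)|t|^{1/2}$ and self-adjoint matrices, Ricard
\cite{r} showed that
$\Tr\big((\phi(B)-\phi(B'))^2\big)\leq C\Tr|B-B'|$. If $0$ is a median of
the eigenvalues of $B$, it follows that
\[
\Tr|B|\leq2N\,|\phi(B)-\tr\phi(B)|_2^2\leq C\sum_j\Tr|[u_j,B]| .
\]
Subtracting scalars and taking real and imaginary parts, we get
$\Tr|[U,S]|\leq C\sum_j\Tr|[U,D_{1,j}]|$ for every unitary $U$ and every
contraction $S$. Thus (\ref{rough}) satisfies (\ref{lip}) for every
self-adjoint contraction $S$, and a typical diagonal matrix of signs
violates (ii).
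\end{remark}

\end{document}
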